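# Singularities of orbit closures in graded Lie algebras, by localization on cotangent bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a computer-free proof of the theorem of Kraśkiewicz and Weyman on the singularities of orbit closures for the gradings of $E_6$, $F_4$ and $G_2$. The standard desingularization of an orbit closure is a fixed component of a $\mathbb C^*$-action on the cotangent bundle of a flag variety. Hence the normalization has rational singularities, for every grading of every simple Lie algebra, and its equivariant Hilbert series is given by one formula. We then decide normality and the Cohen–Macaulay and Gorenstein properties in types $E_6$, $F_4$, $G_2$, correcting the original answer for three orbits.

## Introduction

A $\mathbb Z$-grading of a complex simple Lie algebra $\mathfrak g$ gives an action of a reductive group $G_0$ on $\mathfrak g_1$. Vinberg [V75], [V87] proved that there are finitely many orbits and showed how to list them. The gradings defined by one node of the Dynkin diagram account for almost all irreducible representations with finitely many orbits [Ka80].

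For types $E_6$, $F_4$, $G_2$, Kraśkiewicz and Weyman [KW12] desingularized each orbit closure by a homogeneous vector bundle and calculated the equivariant Euler characteristic of its Koszul complex. They proved that the normalizations have rational singularities and listed the normal closures (their Proposition 3.7), as well as the Cohen–Macaulay and Gorenstein ones. The bundles came from a computer search, and the vanishing of cohomology from a computer comparison of representations, orbit by orbit. Galetto [G12] constructed the free resolutions in Macaulay2. Type $E_7$ is treated by the same method in [KW13].

We replace the search and the comparison by one observation: the desingularization attached to an $\mathfrak{sl}_2$-triple is a component of the fixed locus of $\mathbb C^*$ on some $T^*(G/Q)$. On a cotangent bundle of this kind $H^i(\Omega^j)=0$ for $i>j$, and this property passes to fixed loci.

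The ingredients are known. The desingularization is the graded form of the one used by Hinich [Hi91] and Panyushev [Pa91] for nilpotent orbits, and it appears in [KW13]. The vanishing on cotangent bundles follows from a general theorem of Nakano type; see Kaledin [K06] and compare Broer [B97]. The passage to the fixed locus uses the complex of Carrell and Lieberman [CL73]. The idea of seeking vanishing on fixed loci in the Springer resolution was suggested by work on the coherent Springer sheaf [BCHN20], [Pr26], though we use no result from it.

Section 1 states the results. Sections 2 and 3 prove the general theorem, without classification. Sections 4 and 5 decide the properties that depend on the orbit, taking the list of orbits as given. Section 6 describes the scope of the argument.

## §1. The representations and the results

Let $\mathfrak g=\bigoplus\mathfrak g_i$ be a $\mathbb Z$-graded complex simple Lie algebra with adjoint group $G$, and let $G_0$ be the connected subgroup with Lie algebra $\mathfrak g_0$. Put $V=\mathfrak g_1$ and $A=\mathbb C[V]$. For $e\in V$ let $Y=\overline{G_0e}$, and let $N(Y)$ be its normalization.

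By the graded Jacobson–Morozov theorem [V87] there is an $\mathfrak{sl}_2$-triple $(e,h,e')$ with $h\in\mathfrak g_0$ and $e'\in\mathfrak g_{-1}$. For $e=0$ take $h=0$. Let $\mathfrak g_{i,j}$ be the $j$-eigenspace of $\operatorname{ad}h$ on $\mathfrak g_i$, and set
$$\mathfrak p=\bigoplus_{j\ge0}\mathfrak g_{0,j},\qquad V_{\ge2}=\bigoplus_{j\ge2}\mathfrak g_{1,j},\qquad Z=G_0\times_PV_{\ge2},$$
where $P\subset G_0$ is the parabolic subgroup with Lie algebra $\mathfrak p$.

For a homogeneous subbundle $\mathcal S$ of the trivial bundle $V$ on a flag variety of $G_0$, write $\eta=\mathcal S^*$ and $\xi=(V/\mathcal S)^*$.

Choose a Cartan subalgebra of $\mathfrak g_0$ containing $h$, and positive roots $\Phi_0^+$ of $\mathfrak g_0$ for which $h$ is dominant. Let $W_0$ be the Weyl group of $G_0$ and $\Phi_1$ the set of weights of $V$. The character of weight $\beta$ is denoted $z^\beta$.

**Theorem 1.1.** *For every grading and every $e\in V$ the following hold.*

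a) *The map $Z\to Y$ is a desingularization, and $N(Y)$ has rational singularities.*

b) *For any desingularization of $Y$ by a homogeneous subbundle of $V$,*
$$H^i(\operatorname{Sym}\eta)=0\quad(i>0),\qquad H^i(\Lambda^j\xi)=0\quad(i>j).$$
*Moreover $Y$ is normal if and only if $H^j(\Lambda^j\xi)=0$ for all $j>0$.*

c) *For any such desingularization the equivariant Euler characteristics are given by*
$$\sum_j(-t)^j\chi(\Lambda^j\xi)=\sum_{w\in W_0}w\left(\frac{\prod_{\beta\in\Phi_1,\ \beta(h)\le1}(1-tz^{-\beta})}{\prod_{\alpha\in\Phi_0^+}(1-z^{\alpha})}\right).$$
*Dividing by $\prod_{\beta\in\Phi_1}(1-tz^{-\beta})$ gives the graded character of $\mathbb C[N(Y)]$.*

Now let $(X_n,\alpha_k)$ denote the representation given by the node $\alpha_k$, with $X_n=E_6,F_4$ or $G_2$. The nodes $\alpha_5,\alpha_6$ of $E_6$ are omitted by symmetry. We recall the orbits $O_i$ of Vinberg's classification, numbered as in [KW12], and put $Y_i=\overline{O_i}$.

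In seven cases the orbits are distinguished by dimension.

| case | $V$ | dimensions of $O_0,O_1,\dots$ |
|---|---|---|
| $(E_6,\alpha_1)$ | half-spinors of $Spin_{10}$ | 0, 11, 16 |
| $(E_6,\alpha_2)$ | $\Lambda^3F$, $F=\mathbb C^6$ | 0, 10, 15, 19, 20 |
| $(F_4,\alpha_1)$ | $\Lambda^3_0F$, $F=\mathbb C^6$ symplectic | 0, 7, 10, 13, 14 |
| $(F_4,\alpha_3)$ | $\mathbb C^2\otimes\mathbb C^3$ | 0, 4, 6 |
| $(F_4,\alpha_4)$ | spinors of $Spin_7$ | 0, 7, 8 |
| $(G_2,\alpha_1)$ | $\mathbb C^2$ | 0, 2 |
| $(G_2,\alpha_2)$ | $S^3\mathbb C^2$ | 0, 2, 3, 4 |

The other three representations are spaces of pencils of matrices, acted on by products of general linear groups. Let $E$ have basis $x,y$.

- For $(E_6,\alpha_3)$, $V=E\otimes\Lambda^2F$ with $\dim F=5$, and $ij$ means $f_i\wedge f_j$.
- For $(E_6,\alpha_4)$, $V=E\otimes F\otimes F'$ with $\dim F=\dim F'=3$, and $ij$ means $f_i\otimes f'_j$.
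- For $(F_4,\alpha_2)$, $V=E\otimes S^2F$, where $F$ has basis $u,v,w$.

The orbits other than zero and the dense one have the following representatives.

| $i$ | $(E_6,\alpha_3)$ | dim | $(E_6,\alpha_4)$ | dim | $(F_4,\alpha_2)$ | dim |
|---|---|---|---|---|---|---|
| 1 | $x(12)$ | 8 | $x(11)$ | 6 | $xu^2$ | 4 |
| 2 | $x(12+34)$ | 11 | $x(11)+y(21)$ | 8 | $xuv$ | 6 |
| 3 | $x(12)+y(13)$ | 12 | $x(11)+y(12)$ | 8 | $x(v^2+uw)$ | 7 |
| 4 | $x(12+34)+y(13)$ | 15 | $x(11+22)$ | 9 | $xuv+yu^2$ | 7 |
| 5 | $x(12)+y(34)$ | 16 | $x(11+22)+y(12)$ | 11 | $xv^2+yu^2$ | 8 |
| 6 | $x(12+35)+y(34)$ | 18 | $x(11+22+33)$ | 10 | $xuv+yuw$ | 8 |
| 7 | | | $x(11)+y(22)$ | 12 | $x(v^2+uw)+yu^2$ | 9 |
| 8 | | | $x(11+32)+y(22)$ | 13 | $x(v^2+w^2)+yu^2$ | 10 |
| 9 | | | $x(11+23)+y(22)$ | 13 | $x(v^2+uw)+yuv$ | 10 |
| 10 | | | $x(11+32)+y(22+31)$ | 14 | $xuv+y(u^2+w^2)$ | 11 |
| 11 | | | $x(11+23)+y(22+13)$ | 14 | | |
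| 12 | | | $x(11+23+32)+y(22)$ | 14 | | |
| 13 | | | $x(11+23)+y(22+31)$ | 14 | | |
| 14 | | | $x(11+33)+y(22)$ | 15 | | |
| 15 | | | $x(11+23+32)+y(22+31)$ | 16 | | |
| 16 | | | $x(11+33)+y(22+13)$ | 17 | | |

In $(E_6,\alpha_4)$, transposition exchanges the orbits $2,8,10$ with $3,9,11$.

**Theorem 1.2.** *In these ten representations the following lists of orbit closures $Y_i$ are complete. The last column omits the evident Gorenstein closures: $0$, $V$ and the hypersurfaces.*

| case | not normal | not Cohen–Macaulay | Gorenstein |
|---|---|---|---|
| $(E_6,\alpha_1)$ | – | – | 1 |
| $(E_6,\alpha_2)$ | – | – | 1, 2 |
| $(E_6,\alpha_3)$ | 6 | 6 | – |
| $(E_6,\alpha_4)$ | 8, 9, 12, 13, 14, 16 | 12, 13, 14 | 8, 9 |
| $(F_4,\alpha_1)$ | – | – | 1 |
| $(F_4,\alpha_2)$ | 4, 6, 7, 8, 9, 10 | 6, 8 | – |
| $(G_2,\alpha_2)$ | 2 | – | – |
| the other three | – | – | – |

*An orbit closure has rational singularities exactly when it is normal.*

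**Remark 1.3.** This differs from the tables of [KW12] for three orbits. In $(E_6,\alpha_4)$, $Y_8$ and $Y_9$ are marked there as normal with rational singularities. This already conflicts with the Hilbert numerator $1+5t+24t^2+\cdots$ printed there, since $24>\dim S^2\mathbb C^5$. In $(F_4,\alpha_2)$, $Y_7$ is marked as not Cohen–Macaulay. The calculations of [G12] cover the same varieties, and we claim no priority for these corrections.

## §2. A vanishing theorem for fixed loci

We quote the following form of the Akizuki–Nakano theorem, which goes back to Esnault and Viehweg.

**Theorem 2.1** ([EV92, §6]; [K06, Lemma 2.10]). *Let $\pi:X\to S$ be a projective birational morphism of complex varieties, with $X$ smooth and $S$ normal. Then $R^i\pi_*\Omega^j_X=0$ for $i+j>\dim X\times_SX$.*

**Corollary 2.2.** *If $Q\subset G$ is parabolic and $X=T^*(G/Q)$, then $H^i(X,\Omega_X^j)=0$ for $i>j$.*

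*Proof.* Let $\mathfrak u$ be the nilradical of $\operatorname{Lie}Q$. Then $X=\{(gQ,a):a\in g\cdot\mathfrak u\}$ is projective over $\mathfrak g$. Up to a sign, $X\times_{\mathfrak g}X$ is the union of the conormal bundles of the finitely many $G$-orbits in $G/Q\times G/Q$. So it has dimension $n=\dim X$.

In particular $X\to\mathfrak g$ is generically finite. Its Stein factorization gives a projective birational map $X\to S$ with $S$ normal and affine, and $\dim X\times_SX=n$. Thus $H^i(X,\Omega^j_X)=0$ for $i+j>n$. The symplectic form identifies $\Omega_X^j$ with $\Omega_X^{n-j}$. ∎

**Lemma 2.3.** *Let $\mathbb C^*$ act on a smooth variety $X$, with fixed locus $X'$. If $H^i(X,\Omega_X^j)=0$ for all $i>j$, then the same holds for $X'$.*

*Proof.* Let $\theta$ be the vector field generating the action. Let $\mathcal K$ be the $\mathcal O_X$-linear complex with $\Omega_X^j$ in degree $-j$ and contraction with $\theta$ as differential. As $\theta$ vanishes on $X'$, restriction of forms is a map of complexes
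$$\mathcal K\longrightarrow\bigoplus_j\Omega^j_{X'}[j],$$
where the target has zero differential.

This map is a quasi-isomorphism. Outside $X'$ the field $\theta$ does not vanish, so $\mathcal K$ is exact. At a point of $X'$, choose formal coordinates $(p_l,q_k)$ in which the action is linear, so that
$$X'=\{q=0\},\qquad \theta=\sum_k m_kq_k\frac{\partial}{\partial q_k},\qquad m_k\ne0 .$$
The completion of $\mathcal K$ is the Koszul complex of the regular sequence $(m_kq_k)$, tensored with the exterior algebra on the $dp_l$. This proves the claim.

By the hypothesis and the hypercohomology spectral sequence, $\mathbb H^r(X,\mathcal K)=0$ for $r>0$. By the claim, this group is $\bigoplus_jH^{j+r}(X',\Omega^j_{X'})$. ∎

## §3. The desingularization and its Euler characteristics

We use the geometric technique of [W03, Chapter 5] in the following form.

**Lemma 3.1.** *Let $B$ be a projective variety. Suppose a graded coherent sheaf $\mathcal M$ on $B\times V$ has a finite resolution with terms $\mathcal E_n\otimes A(-d_n)$, where the $\mathcal E_n$ are bundles on $B$ and $d_0<d_1<\cdots$. Then $R\Gamma(\mathcal M)$ is represented by a minimal complex of free $A$-modules with terms*
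$$\mathbb F_n=\bigoplus_iH^i(B,\mathcal E_{n+i})\otimes A(-d_{n+i}).$$
*The sheaf $\mathcal M$ has no higher cohomology if and only if $\mathbb F_n=0$ for $n<0$. In that case $\mathbb F_\bullet$ is the minimal resolution of $\Gamma(\mathcal M)$.*

*Proof.* The terms of the minimal free model of $R\Gamma(\mathcal M)$ are read off from its derived restriction to $0\in V$. This restriction commutes with $R\Gamma$, and the differentials of the resolution vanish on $B\times\{0\}$. This gives the formula. The rest is Nakayama's lemma. ∎

*Proof of Theorem 1.1.* a) By $\mathfrak{sl}_2$-theory, $\operatorname{ad}e:\mathfrak g_{0,j}\to\mathfrak g_{1,j+2}$ is onto for $j\ge0$. Hence $Pe$ is dense in $V_{\ge2}$, and the proper map $Z\to V$ has image $Y$. The centralizer of $e$ in $G$ lies in the parabolic subgroup defined by $h$ [CM93, §3.8]. So the stabilizer of $e$ in $G_0$ lies in $P$, and the open orbit of $Z$ maps isomorphically onto $G_0e$. Thus $Z\to Y$ is a desingularization.

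Let $d\in\mathfrak g_0$ be the element acting on $\mathfrak g_i$ by $i$, and let $\delta:\mathbb C^*\to G$ be the corresponding cocharacter. Let $Q\subset G$ be the parabolic subgroup defined by $h-d$. Its Lie algebra and nilradical are
$$\mathfrak q=\bigoplus_{j\ge i}\mathfrak g_{i,j},\qquad\mathfrak u=\bigoplus_{j>i}\mathfrak g_{i,j}.$$
Therefore
$$Q\cap G_0=P,\qquad \mathfrak u\cap V=V_{\ge2}.$$

Let $\mathbb C^*$ act on $X=T^*(G/Q)$ by
$$s\cdot(gQ,a)=\bigl(\delta(s)gQ,\ s^{-1}\delta(s)\cdot a\bigr).$$
A point is fixed exactly when $gQ$ is fixed by $\delta$ and $a\in V$. The orbit $G_0/P\subset G/Q$ is closed. It is also open in the fixed locus of $\delta$, whose tangent space at $Q$ is $\mathfrak g_0/\mathfrak p$. The fixed points of $X$ lying over it form $G_0\times_P(\mathfrak u\cap V)=Z$.

So $Z$ is a connected component of $X^{\mathbb C^*}$. Corollary 2.2 and Lemma 2.3 give $H^i(Z,\mathcal O_Z)=0$ for $i>0$. Since $N(Y)$ is affine, it has rational singularities.

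b) By a), every desingularization of $Y$ satisfies $R\Gamma(\mathcal O)=\mathbb C[N(Y)]$. For a subbundle of $V$ this says that $\operatorname{Sym}\eta$ has no higher cohomology. Apply Lemma 3.1 to the Koszul resolution, whose terms are $\Lambda^j\xi\otimes A(-j)$. We get
$$H^i(\Lambda^j\xi)=\operatorname{Tor}^A_{j-i}\bigl(\mathbb C[N(Y)],\mathbb C\bigr)_j .$$
This vanishes for $i>j$. It vanishes for all $i=j>0$ exactly when $1$ generates $\mathbb C[N(Y)]$ over $A$, that is, when $Y$ is normal.

c) The same resolution shows that $\sum(-t)^j\chi(\Lambda^j\xi)$, multiplied by the graded character of $A$, is the graded character of $\mathbb C[N(Y)]$. So the sum is independent of the desingularization, and we may calculate it on $Z$. By the theorems of Bott and Weyl, a $P$-module $M$ satisfies
$$\chi(G_0\times_PM)=\sum_{w\in W_0}w\Bigl(\operatorname{ch}M\Big/\prod_{\alpha\in\Phi_0^+}(1-z^\alpha)\Bigr).$$
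The weights of $(V/V_{\ge2})^*$ are the $-\beta$ with $\beta\in\Phi_1$ and $\beta(h)\le1$. The formula follows. ∎

In particular every normal orbit closure has rational singularities and is Cohen–Macaulay. Sections 4 and 5 prove the rest of Theorem 1.2.

## §4. The highest weight orbits and the degenerate orbits

The next lemma is due to Kempf [Ke76]; see also [L20].

**Lemma 4.1.** *Let $P\subset G_0$ be any parabolic subgroup, with unipotent radical $U$. Let $Y'\subset V^U$ be a closed irreducible $P$-stable subvariety, and put $Z'=G_0\times_PY'$. Then $\mathbb C[G_0Y']=\Gamma(Z',\mathcal O)$. In particular $G_0Y'$ is normal if $Y'$ is.*

*Proof.* We must show that $A\to\Gamma(Z',\mathcal O)$ is onto. The target is generated as a $G_0$-module by its invariants under the opposite unipotent radical $U^-$. As $U^-\times Y'$ is dense in $Z'$, such an invariant is determined by its restriction to $Y'$. Every function on $Y'$ is the restriction of a $U^-$-invariant polynomial on $V$: extend it to $V^U$, and compose with the $U^-$-invariant projection $V=V^U\oplus(\operatorname{Lie}U^-)V\to V^U$. ∎

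♠ **The highest weight cones $Y_1$.** They are normal, by Lemma 4.1 with $Y'$ a line. Being Cohen–Macaulay, such a cone is Gorenstein exactly when the canonical bundle of $\mathbb P(Y_1)$ is a power of the hyperplane bundle.

For $(E_6,\alpha_1)$, $(E_6,\alpha_2)$, $(F_4,\alpha_1)$, $(F_4,\alpha_4)$, $(G_2,\alpha_1)$ the hyperplane bundle generates the Picard group, so the condition holds. It fails in the other cases. These are the Segre products $\mathbb P^1\times Gr(2,5)$, $\mathbb P^1\times\mathbb P^2\times\mathbb P^2$ and $\mathbb P^1\times\mathbb P^2$, the embedding of $\mathbb P^1\times\mathbb P^2$ by $\mathcal O(1,2)$, and the twisted cubic.

♠ **The closures coming from smaller spaces.** In the table below, $E_k,F_k,F'_k$ are subspaces of dimension $k$, and $P$ is the stabilizer of those that occur. So $G_0/P$ is a product of projective spaces, and line bundles are recorded by their degrees.

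Usually $Y'=V^U$. In a row marked "Gram", the space of the preceding row has the form $\mathbb C^m\otimes M$, where $M$ carries a nondegenerate quadratic form (Pfaffian, determinant or discriminant) and $n=\dim M>m$. Then $Y'$ is the zero set of the Gram determinant of $m$ vectors in $M$. On the bundle over $G_0/P$, this determinant is a section of the line bundle shown.

The Gram determinant is irreducible, since a proper factor would give an $SO(M)$-invariant in $\Lambda^mM^*$. For $m=2$ its zero set has dimension $2n-1$. It is singular only at dependent pairs (dimension $n+1$) and at pairs spanning an isotropic plane (dimension $2n-3$). Hence it is normal when $m=2$ and $n\ge4$.

The column $\omega$ gives the dualizing sheaf of $Z'$. It is the pullback of $\omega_{G_0/P}\otimes(\det V^U)^{-1}$, modified by adjunction in the Gram rows.

A general tensor $\tau\in Y'$ determines the subspaces. They are the images of its contractions or, when $Y'$ involves $F_1\wedge{}$, the kernel of $f\mapsto f\wedge\tau$. Thus the open set $Z^\circ\subset Z'$ where these maps have generic rank is mapped isomorphically to an open subset of $G_0Y'$. The last column is the codimension $c$ of $Z'\setminus Z^\circ$.

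| case | $i$ | $Y'$ | $G_0/P$ | $\omega$ | $c$ |
|---|---|---|---|---|---|
| $(E_6,\alpha_2)$ | 2 | $F_1\wedge\Lambda^2F$ | $\mathbb P^5$ | $0$ | 3 |
| $(E_6,\alpha_3)$ | 2 | $E_1\otimes\Lambda^2F$ | $\mathbb P^1$ | $8$ | 10 |
| | 3 | $E\otimes(F_1\wedge F)$ | $\mathbb P^4$ | $1$ | 3 |
| | 5 | $E\otimes\Lambda^2F_4$ | $\mathbb P^4$ | $1$ | 3 |
| | 4 | Gram: $M=\Lambda^2F_4$, $\mathcal O(-2)$ | $\mathbb P^4$ | $-1$ | 2 |
| $(E_6,\alpha_4)$ | 2 | $E\otimes F\otimes F'_1$ | $\mathbb P^2$ | $3$ | 6 |
| | 4 | $E_1\otimes F\otimes F'_2$ | $\mathbb P^1\times\mathbb P^2$ | $(4,0)$ | 2 |
| | 6 | $E_1\otimes F\otimes F'$ | $\mathbb P^1$ | $7$ | 9 |
| | 7 | $E\otimes F_2\otimes F'_2$ | $\mathbb P^2\times\mathbb P^2$ | $(1,1)$ | 3 |
| | 5 | Gram: $M=F_2\otimes F'_2$, $\mathcal O(-2,-2)$ | $\mathbb P^2\times\mathbb P^2$ | $(-1,-1)$ | 2 |
| | 10 | $E\otimes F\otimes F'_2$ | $\mathbb P^2$ | $3$ | 5 |
| | 8 | Gram: $M=E\otimes F'_2$, $\mathcal O(-3)$ | $\mathbb P^2$ | $0$ | 4 |
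| $(F_4,\alpha_1)$ | 2 | $F_1\wedge\Lambda^2_0(F_1^\perp/F_1)$ | $\mathbb P^5$ | $-1$ | 1 |
| $(F_4,\alpha_2)$ | 2 | $E_1\otimes S^2F_2$ | $\mathbb P^1\times\mathbb P^2$ | $(1,0)$ | 1 |
| | 3 | $E_1\otimes S^2F$ | $\mathbb P^1$ | $4$ | 6 |
| | 5 | $E\otimes S^2F_2$ | $\mathbb P^2$ | $3$ | 3 |
| | 4 | Gram: $M=S^2F_2$, $\mathcal O(-4)$ | $\mathbb P^2$ | $-1$ | 2 |

Comparing dimensions and representatives with §1 gives $G_0Y'=Y_i$ in every row.

**Proposition 4.2.** *Consider the closures in this table.*

a) *They are normal, except possibly $Y_8$ of $(E_6,\alpha_4)$ and $Y_4$ of $(F_4,\alpha_2)$.*

b) *All are Cohen–Macaulay.*

c) *The Gorenstein ones are the two with $\omega=0$.*

*Proof.* a) This is Lemma 4.1.

b) The two exceptions in a) are divisors in $Y_{10}$ and $Y_5$ respectively, which have codimension 4 in $V$. For these larger closures, $Z'\subset\mathbb P^2\times V$ is cut out by a regular section of $V/V^U\cong E\otimes F\otimes\mathcal O(1)$. Apply Lemma 3.1 to the twisted Koszul complex. For $0\le k\le4$, the module $M_k=\Gamma(Z',\mathcal O(k))$ has the minimal resolution of Eagon–Northcott type
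$$\mathbb F_n=\begin{cases}H^0(\mathcal O(k-n))\otimes\Lambda^n\mathbb C^6\otimes A(-n),&0\le n\le k,\\ H^2(\mathcal O(k-n-2))\otimes\Lambda^{n+2}\mathbb C^6\otimes A(-n-2),&k<n\le4.\end{cases}\tag{1}$$
So $M_k$ is Cohen–Macaulay of codimension 4. By Lemma 4.1, $M_0$ is the coordinate ring of the larger closure. The ideal of the divisor in it is isomorphic to $M_3$, respectively $M_4$. The depth lemma shows that the quotient is Cohen–Macaulay.

c) If the cone $Y_i$ is Gorenstein, its canonical module is free, so $\omega$ is trivial on $Z^\circ$. When $c\ge2$, it is then trivial on the Cohen–Macaulay variety $Z'$, and hence on the zero section $G_0/P$. In the two rows with $c=1$, the complement of $Z^\circ$ is an irreducible divisor in the smooth variety $Z'$. Its class is $-2$, respectively $(-2,-2)$, and $\omega$ is not a multiple of this class.

Conversely, in the rows with $\omega=0$ the canonical module of $Y_i$ is trivial outside codimension 2. As $Y_i$ is Cohen–Macaulay, it is free. ∎

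## §5. The remaining orbits

The closures $Y_3$ of $(E_6,\alpha_2)$ and $(F_4,\alpha_1)$ are hypersurfaces whose boundaries have codimension at least 2. They are normal by Serre's criterion. Only pencils and binary cubics are left.

### 5.1. Closures with two branches

Fix a projective $G_0$-variety $B$ and a closed $G_0$-stable subset $I\subset B\times V$. Call $b$ a *partner* of $\tau$ if $(b,\tau)\in I$.

**Lemma 5.1.** *Suppose the points of an orbit $O$ have exactly one partner. Suppose some $\tau\in Y=\overline O$ has exactly two, interchanged by its stabilizer. Then $Y$ is not normal. If the points of $Y$ with more than one partner have codimension at least 2, then $Y$ is not Cohen–Macaulay.*

*Proof.* Let $\widehat Y$ be the closure of the part of $I$ over $O$. It is irreducible, and proper and birational over $Y$. Its fibre over $\tau$ is nonempty and stable under the stabilizer, so it consists of two points. By Zariski's main theorem $Y$ is not normal.

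The map $\widehat Y\to Y$ is finite near $\tau$. So the analytic germ of $Y$ at $\tau$ is the union of the images of two germs of $\widehat Y$, each of pure dimension $\dim Y$. These images meet only at points with more than one partner. But a Cohen–Macaulay germ is connected in codimension one [H62]. ∎

♠ **Members of minimal rank.** A partner is a point $(x:y)\in\mathbb P^1$ where the pencil has rank at most 1, or at most 2 in the skew case. Consider the following orbits.

| case | orbits $O$ | $\tau$ |
|---|---|---|
| $(E_6,\alpha_3)$ | 6 | $x(12)+y(34)$ |
| $(E_6,\alpha_4)$ | 8, 9, 12, 14 | $x(11)+y(22)$ |
| $(F_4,\alpha_2)$ | 7, 8 | $xv^2+yu^2$ |

Each representative has the single partner $x=0$. It degenerates to $\tau$ when the last basis vector of $F$ (and of $F'$) is scaled to zero. The partners of $\tau$ are $x=0$ and $y=0$, and a permutation of the bases fixing $\tau$ exchanges them. So none of these closures is normal.

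A pencil with two partners is spanned by two matrices of minimal rank, so it lies in $\overline{G_0\tau}$. By the dimensions in §1, the following are therefore not Cohen–Macaulay: $Y_6$ of $(E_6,\alpha_3)$, $Y_{12}$ and $Y_{14}$ of $(E_6,\alpha_4)$, and $Y_8$ of $(F_4,\alpha_2)$.

♠ **The orbit $O_{13}$ of $(E_6,\alpha_4)$.** A partner consists of a plane in $F^*$ and a line in $F'$ such that all members of the pencil map the plane into the line. The coefficients of $x$ and $y$ send $\varphi\in F^*$ to the following vectors.

| orbit | images of $\varphi$ | planes of the partners |
|---|---|---|
| 13 | $\varphi_1f'_1+\varphi_2f'_3,\quad\varphi_3f'_1+\varphi_2f'_2$ | $\varphi_2=0$ |
| 8 | $\varphi_1f'_1+\varphi_3f'_2,\quad\varphi_2f'_2$ | $\varphi_1=0$ |
| 7 | $\varphi_1f'_1,\quad\varphi_2f'_2$ | $\varphi_1=0$; $\ \varphi_2=0$ |

In each case the plane determines the line. By transposition, the points of $O_9$ also have one partner. The only orbits of dimension 13 are $O_8$ and $O_9$, and $O_7\subset Y_{13}$ by the scaling used above. Lemma 5.1 shows that $Y_{13}$ is neither normal nor Cohen–Macaulay.

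♠ **The orbits $O_4$ and $O_6$ of $(F_4,\alpha_2)$.** A partner is a linear form, up to scalar, dividing all members of the pencil. Both representatives have the single partner $u$. Both degenerate to $\tau=xuv$, whose partners are $u$ and $v$. So $Y_4$ and $Y_6$ are not normal. Pencils with more than one partner lie in $Y_2$, which has codimension 2 in $Y_6$. So $Y_6$ is not Cohen–Macaulay.

### 5.2. Closures defined by the determinant

For $(E_6,\alpha_4)$ and $(F_4,\alpha_2)$ consider $\det:V\to S^3E$. The image of its differential at $\tau$ is the degree 3 part of the ideal of $\mathbb C[x,y]$ generated by the $2\times2$ minors of $\tau$. Two coprime binary quadrics generate all cubics. Hence $\det$ is smooth at every pencil with no member of rank at most 1. In particular it is smooth along $O_{15}$, respectively $O_9$, where its value is a nonzero cube.

♠ **$Y_{15}$ of $(E_6,\alpha_4)$ and $Y_9$ of $(F_4,\alpha_2)$.** The scheme-theoretic preimage of the cone of cubes is defined by the maximal minors of a $2\times3$ matrix of cubics. By §1 it consists of $O_{15}$, respectively $O_9$, which has codimension 2, and of orbits of smaller dimension. By the Hilbert–Burch theorem it is Cohen–Macaulay of type 2, so it is not Gorenstein. It is unmixed and generically smooth, so it equals the reduced variety $Y_{15}$, respectively $Y_9$.

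The boundary of $Y_{15}$ has dimension at most 14, because the determinant on $O_{14}$ is not a cube. Thus $Y_{15}$ is normal.

The boundary of $Y_9$ contains the divisor $O_7$. At its representative the $2\times 2$ minors generate $(x^2,xy)$, so the differential of $\det$ has image $\langle x^3,x^2y,xy^2\rangle$. The cone of cubes has tangent space $\langle x^3,x^2y\rangle$ at $x^3$. Therefore the tangent space of $Y_9$ is a hyperplane in $V$. So $Y_9$ is singular along a divisor, and is not normal.

♠ **The discriminants.** Near $x^3$, the discriminant hypersurface in $S^3E$ is the product of a smooth surface and the cusp $4p^3+27q^2=0$. Hence $Y_2$ of $(G_2,\alpha_2)$ is not normal. Its preimage under $\det$ is the only invariant hypersurface, namely $Y_{16}$ of $(E_6,\alpha_4)$ or $Y_{10}$ of $(F_4,\alpha_2)$. Since $\det$ is smooth along $O_{15}$, respectively $O_9$, these hypersurfaces are not normal either.

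### 5.3. The closure $Y_7$ of $(F_4,\alpha_2)$

**Proposition 5.2.** *This closure is Cohen–Macaulay and not Gorenstein.*

*Proof.* Let $a$ be the universal member of the pencil, a section of $S^2F\otimes\mathcal O(1)$ on $\mathbb P^1\times V$. Let $T$ be the scheme defined by its $2\times2$ minors. The resolution of the Veronese cone [J78] gives a resolution of $\mathcal O_T$ with terms
$$\mathcal O,\qquad S^2F\otimes\mathcal O(-2),\qquad\mathcal O(-3)^8,\qquad\mathcal O(-4)^3$$
in degrees $0,2,3,4$. By Lemma 3.1, $\mathcal O_T$ and $\mathcal O_T(1)$ have no higher cohomology, and their modules of sections have resolutions
$$0\to A(-4)^9\to A(-3)^{16}\to A\oplus\bigl(S^2F\otimes A(-2)\bigr)\to N_0\to0,$$
$$0\to A(-4)^6\to A(-3)^8\to A^2\to N_1\to0 .$$

On $T$ the determinant of the pencil vanishes to order at least 2 at the marked point of $\mathbb P^1$. Its second Taylor coefficient $s$ is a section of $\mathcal O(3)\otimes\omega_{\mathbb P^1}^{2}=\mathcal O(-1)$, cubic on $V$. If $a=u^2$ and $b$ is a second member, then $s$ is, up to a unit, the discriminant of $b$ modulo $u$. So the divisor $T'=\{s=0\}$ is integral away from the locus $a=0$, which has codimension 3 in $T$. Being Cohen–Macaulay, $T'$ is integral. It has dimension 9 and its image contains $O_7$, so its image is $Y_7$.

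Thus $N=\Gamma(T',\mathcal O)=N_0/N_1(-3)$ contains $\mathbb C[Y_7]$ as the image of $A$. It has projective dimension at most 3. It is the quotient of $A\oplus(S^2F\otimes A(-2))$ by $16+2=18$ linearly independent relations of degree 3.

We claim that no nonzero cubic vanishes on $Y_7$. Such a cubic vanishes on $Y_5\subset Y_7$. By (1) with $k=0$, it lies in the span of the maximal minors of the $3\times6$ matrix $(b\,|\,a)$ of the pencil $xb+ya$. By Cauchy's formula this span is the sum of two irreducible modules, of dimensions 4 and 16. The first contains $\det b$, and the second contains the entries of the traceless part of $\operatorname{adj}(b)\,a$. Neither vanishes at the representative of $O_7$, where $b$ is invertible and $a$ has rank one. This proves the claim.

Consequently the 18 relations remain independent when the summand $A$ is deleted. So $N/\mathbb C[Y_7]$ is the quotient of $S^2F\otimes A(-2)$ by an 18-dimensional $SL(E)\times SL(F)$-module of linear relations. By (1), the same is true of $M_2(-2)$. But $S^2F\otimes V^*$ is a sum of three irreducible modules, of dimensions 54, 16 and 2, and so has only one submodule of dimension 18. We obtain an exact sequence
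$$0\to\mathbb C[Y_7]\to N\to M_2(-2)\to0 .$$
Since $M_2$ has projective dimension 4, $\mathbb C[Y_7]$ has projective dimension at most 3, which is its codimension. So $Y_7$ is Cohen–Macaulay. Finally, $\operatorname{Tor}_4^A(M_2,\mathbb C)$ has dimension 3 by (1), and it embeds in $\operatorname{Tor}_3^A(\mathbb C[Y_7],\mathbb C)$. So $Y_7$ is not Gorenstein. ∎

Every orbit of §1 has now been treated, and Theorem 1.2 is proved.

## §6. Conclusions

Theorem 1.1 applies equally to $E_7$, $E_8$ and the classical types, and to gradings defined by several nodes. Specializing the character in c) at $z=1$ gives the Hilbert series of every normalization; we have not reprinted the expanded numerators. Since $N(Y)$ is a graded Cohen–Macaulay domain, it is Gorenstein exactly when its numerator is palindromic [S78].

The supplementary data of [KW12] and [G12], namely the degeneration orders, sphericity and the full minimal free resolutions, are neither used nor reproved here.
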